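\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\bf Moment ratio inequality of noncentral Gaussian distribution and vector-valued Borell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The vector-valued Borell conjecture for positive correlation asserts that $x/|x|$ has the largest Gaussian noise stability among mean-zero maps into the unit sphere of $\R^k$. We prove it for every $k\ge8$ and every correlation $\rho\in(0,1)$, and we disprove it for $k=2$. For $3\le k\le7$ we prove it when $\rho\le 2/3$. The positive results follow from bounds for the moment ratio $\frac{E[Z_1^2/|Z|]}{E[Z_1/|Z|]}$ of a noncentral Gaussian vector $Z$.
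\end{abstract}

\section{Introduction and main results}

Noise stability measures how much of a function survives a random perturbation of its argument. Borell \cite{Borell} proved that half-spaces are the most stable sets of a given Gaussian measure. His theorem contains the Gaussian isoperimetric inequality as a limiting case. It also underlies the Majority is Stablest theorem \cite{MOO} and the sharp Unique Games hardness of Max-Cut \cite{KKMO}.

In their work on Quantum Max-Cut, Hwang, Neeman, Parekh, Thompson and Wright \cite{HNPTW} proposed an extension to maps with values in a sphere. Let $X,Y$ be standard Gaussian vectors in $\R^n$ that are jointly Gaussian with $E[X_iY_j]=\rho\delta_{ij}$. Denote by $B^k$ and $S^{k-1}$ the closed unit ball and the unit sphere of $\R^k$. For measurable $f:\R^n\to B^k$, put
$$
S_\rho(f)=E[f(X)\cdot f(Y)].
$$
We call $f$ {\it standard} if $f(x)=Px/|Px|$ a.e.\ for some $k\times n$ matrix $P$ with orthonormal rows. The stability of a standard map is (see \cite{BOV,HNPTW})
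\begin{equation}\label{Fk}
F_k(\rho)=\frac2k\left(\frac{\Gamma(\frac{k+1}{2})}{\Gamma(\frac k2)}\right)^2\rho\;{}_2F_1\left(\frac12,\frac12;\frac k2+1;\rho^2\right).
\end{equation}
The conjectured vector-valued Borell inequality (VBI) has one half for each sign of $\rho$. For $\rho<0$ one seeks a lower bound on $S_\rho(f)$, and the even part of $f$ can be discarded. This paper concerns the half $\rho>0$, in which the even part must be controlled.

\begin{con}[\cite{HNPTW}; see also \cite{H23}]\label{conj}
Let $n\ge k$ and $0<\rho<1$. If $f:\R^n\to S^{k-1}$ is measurable and $E[f(X)]=0$, then
\begin{equation}\label{VBI}
S_\rho(f)\le F_k(\rho),
\end{equation}
with equality only for standard maps.
\end{con}

The case $k=1$ is Borell's inequality. Adapting an argument of Heilman and Tarter \cite{HT}, the authors of \cite{HNPTW} reduced Conjecture \ref{conj} to the case $n=k$. Heilman proved it for $k=3$ and $\rho<0.104$ in \cite{H23}, and recently for all $k\ge3$ and $\rho\le0.5843$ in \cite{H26}. As far as we know, it has not been decided on the whole interval $(0,1)$ for any $k\ge2$. Our first theorem does so for all but finitely many $k$, in a form that needs no assumption on the mean.

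\begin{thm}\label{thm1}
Let $n\ge k\ge8$ and $0<\rho<1$. For any measurable $f:\R^n\to B^k$,
\begin{equation}\label{cov}
S_\rho(f)-|E[f(X)]|^2\le F_k(\rho).
\end{equation}
Equality occurs exactly for the standard maps. In particular, Conjecture \ref{conj} is true for $k\ge8$.
\end{thm}

Some restriction on $k$ is necessary, because the conjecture as stated is false.

\begin{thm}\label{thm2}
{\rm(i)} Let $n\ge k=2$. There is a smooth map $f:\R^n\to S^1$ with $E[f(X)]=0$ such that
$$
S_\rho(f)>F_2(\rho)\ \ \text{for all }\rho\in[0.999,1),\qquad \lim_{\rho\uparrow1}\frac{1-F_2(\rho)}{1-S_\rho(f)}=\infty .
$$
{\rm(ii)} Conjecture \ref{conj} is true if $3\le k\le7$ and $\rho\le2/3$, and if $k=2$ and $\rho\le0.33$.
\end{thm}

\noindent We do not decide the case $3\le k\le7$, $\rho>2/3$. In Section \ref{sec6} we show that $8$ is the exact threshold of our method.

The strategy is borrowed from Russell and Sun \cite{RS}, who used it for the three-dimensional Gaussian product inequality. They replaced the positivity of a quadratic form by a stronger moment ratio inequality (MRI). They then rewrote the MRI as a hypergeometric function ratio inequality (HFRI), which can be attacked with the first-order relations between contiguous functions. Our quadratic form is infinite-dimensional and our hypergeometric functions are confluent, but the same steps apply.

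For $z\ge0$, define
$$
H(z)=\frac{\sqrt{(z+k-4)^2+12(k-1)}-(z+k-4)}{6},\qquad K(z)=\frac{2(k-1)}{2z+k-1}.
$$

\begin{thm}\label{thm3}
Let $a>0$, and let $Z$ be a Gaussian vector in $\R^k$ with mean $(a,0,\dots,0)$ and identity covariance. Then
\begin{equation}\label{MRI}
a+\frac{H(a^2)}{a}<\frac{E[Z_1^2/|Z|]}{E[Z_1/|Z|]}<a+\frac{K(a^2)}{a},
\end{equation}
where the lower bound holds for $k\ge2$ and the upper bound holds for $k\ge7$.
\end{thm}

Bounding such ratios by means of a Riccati equation is a classical technique (cf.\ \cite{Segura}), and we claim no priority for the lower bound. What matters here is the particular form of $K$. It reduces the nonlocal problem, for all $\rho$ at once, to one inequality of Hardy type, and it loses nothing as $\rho\uparrow1$. This precision is needed, since the final estimate for $k=8$ holds with a margin below one percent.

Section \ref{sec2} reduces the VBI to an inequality for radial functions and extracts two bounds from the MRI. Section \ref{sec3} proves Theorem \ref{thm3}. Sections \ref{sec4} and \ref{sec5} treat the cases $k\ge8$ and $2\le k\le7$, and Section \ref{sec6} discusses what remains open. All numerical inequalities can be checked by hand.

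From now on $k\ge2$, $0<\rho<1$, $\kappa=\rho^{-2}-1$ and $r=|x|$. Expectations of functions are taken with respect to the standard Gaussian measure, and $\langle f,g\rangle=E[f\cdot g]$. The operator $Tf(x)=E[f(Y)\mid X=x]$ multiplies the component $f_j$ of Hermite degree $j$ by $\rho^j$. We have $S_\rho(f)=\langle f,Tf\rangle$ and $E[|\nabla f|^2]=\sum_j jE[|f_j|^2]$.

\section{Relation between VBI and MRI}\label{sec2}

With $Z$ as in Theorem \ref{thm3}, define
$$
u(a)=E[Z_1/|Z|],\qquad \lambda(r)=u(r/\sqrt\kappa).
$$
Pairing each point with its reflection in the first coordinate shows that $0<u(a)<1$ for $a>0$. Given $X=x$, the vector $Y/\sqrt{1-\rho^2}$ has mean $x/\sqrt\kappa$ and identity covariance. Hence, on $\R^k$,
\begin{equation}\label{lam}
T\left(\frac{x}{|x|}\right)=\lambda(r)\frac{x}{|x|},\qquad E[\lambda]=F_k(\rho).
\end{equation}

\subsection{A stronger inequality}

For a constant $L\ge0$, consider the statement
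\begin{equation}\label{RI}
\langle m,Tm\rangle-L(E[m])^2<E[\lambda m^2]\quad\text{for every nonzero radial }m\in L^2,
\end{equation}
where $L^2$ is the space of real square-integrable functions on Gaussian $\R^k$.

\begin{pro}\label{red}
Suppose that (\ref{RI}) holds for some $L\ge0$. Then, for all $n\ge k$ and all measurable $f:\R^n\to B^k$,
$$
\Lambda(f):=S_\rho(f)-L|E[f]|^2\le F_k(\rho),
$$
with equality exactly for the standard maps.
\end{pro}

The ideas of this subsection are known. The two lemmas below are versions of the dimension reduction and the spectral argument of \cite{HNPTW}, and the isolation of the radial part is due to Heilman \cite{H23}. We give proofs because we need the penalty term and the equality cases.

\begin{lem}\label{dim}
The functional $\Lambda$ attains its maximum over measurable $f:\R^n\to B^k$. Every maximizer has the form $g(Px)$, where $g:\R^k\to B^k$ and $P$ is a $k\times n$ matrix with orthonormal rows.
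\end{lem}

\begin{pf}
The admissible maps form a weakly compact subset of the Gaussian $L^2$ space. Since $T$ is compact, $\Lambda$ is weakly continuous, so a maximizer $f$ exists. The kernel of the $k\times n$ matrix $E[f(X)X^{\top}]$ has dimension at least $n-k$. After a rotation, it therefore suffices to show that $E[X_1f(X)]=0$ forces $f$ to be independent of $x_1$.

Change the law of $(X_1,Y_1)$ so that both variables have mean $t$ and variance $v$, and their covariance is $c$, where $|c|<v$. Leave the other coordinates unchanged. Under the new law, set
$$
\varphi(t,v,c)=E[f(X)\cdot f(Y)],\qquad \psi(t,v)=E[f(X)].
$$
These functions are smooth because $f$ is bounded. On the Gaussian density of $(X_1,Y_1)$, the derivatives $\partial_t$, $\partial_v$ and $\partial_c$ act as $-(\partial_x+\partial_y)$, $\frac12(\partial_x^2+\partial_y^2)$ and $\partial_x\partial_y$. Thus
$$
\varphi_{tt}=2\varphi_v+2\varphi_c,\qquad \psi_{tt}=2\psi_v .
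$$
The value of $\Lambda$ at the map $f(t+\sqrt v\,x_1,x_2,\dots,x_n)$ is
$$
J(t,v)=\varphi(t,v,\rho v)-L|\psi(t,v)|^2,
$$
and $J$ is maximal at $(0,1)$. At that point $\psi_t=E[X_1f(X)]=0$, so
$$
0\ge J_{tt}-2J_v=2(1-\rho)\varphi_c(0,1,\rho).
$$
In terms of the orthonormal Hermite coefficients of $f$,
$$
\varphi(0,1,c)=\sum_\alpha c^{\alpha_1}\rho^{|\alpha|-\alpha_1}|\hat f(\alpha)|^2.
$$
Hence $\hat f(\alpha)=0$ whenever $\alpha_1>0$.
\end{pf}

\begin{lem}\label{ang}
If $h\in L^2$ has mean zero on almost every sphere centered at the origin, then $\langle h,Th\rangle\le E[\lambda h^2]$. Equality implies that $h(x)=b\cdot x/|x|$ for some $b\in\R^k$.
\end{lem}

\begin{pf}
Given $|X|=r$ and $|Y|=s$, the directions $\theta=X/r$ and $\theta'=Y/s$ have joint density proportional to $e^{\tau\theta\cdot\theta'}$, where $\tau=\rho rs/(1-\rho^2)$. By the Funk--Hecke formula, this Markov kernel multiplies spherical harmonics of degree $\ell$ by
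$$
q_\ell=\frac{I_{\ell+k/2-1}(\tau)}{I_{k/2-1}(\tau)}.
$$
The modified Bessel function $I_\nu(\tau)$ is positive and strictly decreasing in $\nu>0$ \cite[\S10.37]{DLMF}. So $0<q_\ell<q_1$ for $\ell\ge2$.

Let $h^\ell_r$ be the component of degree $\ell$ of $\theta\mapsto h(r\theta)$. Norms below refer to the uniform probability measure on $S^{k-1}$. Averaging over $(r,s)$, we get
\begin{align*}
\langle h,Th\rangle&=\frac12E\Bigg[\sum_{\ell\ge1}q_\ell\left(\|h_r^\ell\|^2+\|h_s^\ell\|^2-\|h_r^\ell-h_s^\ell\|^2\right)\Bigg]\\
&\le E\Bigg[q_1\sum_{\ell\ge1}\|h^\ell_r\|^2\Bigg]=E[\lambda h^2].
\end{align*}
The last step uses $E[q_1\mid r]=E[\theta\cdot\theta'\mid r]=\lambda(r)$, which follows from (\ref{lam}). Equality forces $h^\ell_r=0$ for $\ell\ge2$ and $h^1_r=h^1_s$ for almost all $r,s$.
\end{pf}

\noindent{\bf Proof of Proposition \ref{red}.}\ \ First let $n=k$. Write $f=m+h$, where $m$ is the average of $f$ over rotations of the domain. Then $E[f]=E[m]$, and $\langle m,Th\rangle=E[\lambda\, m\cdot h]=0$. Applying (\ref{RI}) and Lemma \ref{ang} to each coordinate gives
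$$
\Lambda(f)\le E[\lambda|m|^2]+E[\lambda|h|^2]=E[\lambda|f|^2]\le F_k(\rho).
$$
If equality holds, then $m=0$, $f(x)=Qx/|x|$ for a matrix $Q$, and $|f|=1$ a.e. Thus $Q$ is orthogonal.

For $n>k$, Lemma \ref{dim} and the case $n=k$ show that $\max\Lambda\le F_k(\rho)$. Standard maps attain this value. Any map attaining it is a maximizer, so it equals $g(Px)$ with $g$ standard on $\R^k$.\hfill$\Box$

\subsection{MRI $\Leftrightarrow$ HFRI $\Rightarrow$ bounds for $\lambda$}

The mean of the noncentral chi distribution is
$$
E[|Z|]=\frac{\sqrt2\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}\,{}_1F_1\left(-\frac12;\frac k2;-\frac{a^2}2\right).
$$
Its derivative with respect to $a$ is $u(a)$. Therefore
\begin{equation}\label{u}
u(a)=\frac{a}{\sqrt{c_k}}\,{}_1F_1\left(\frac12;\frac k2+1;-\frac{a^2}2\right),\qquad c_k=\frac{2\Gamma(\frac k2+1)^2}{\Gamma(\frac{k+1}2)^2}.
\end{equation}
Here $c_2=8/\pi$ and $c_3=9\pi/8$, and the log-convexity of $\Gamma$ gives $c_k\le k+1$. Kummer's differential equation and the asymptotic expansion of ${}_1F_1$ \cite[\S\S13.2, 13.7]{DLMF} yield
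\begin{equation}\label{ode}
u''+\left(\frac{k-1}a+a\right)u'=\frac{k-1}{a^2}\,u
\end{equation}
and
\begin{equation}\label{asy}
u(a)=1-\frac{k-1}{2a^2}+O(a^{-4}),\qquad a\to\infty.
\end{equation}

Put $z=a^2$, so that $a\frac{d}{da}=2z\frac d{dz}$. The contiguous relation
$$
x\frac{d}{dx}\,{}_1F_1(\alpha;b;x)=\alpha\left[{}_1F_1(\alpha+1;b;x)-{}_1F_1(\alpha;b;x)\right]
$$
shows that
$$
y(z):=\frac{au'(a)}{u(a)}=\frac{{}_1F_1(\frac32;\frac k2+1;-\frac z2)}{{}_1F_1(\frac12;\frac k2+1;-\frac z2)}.
$$
Differentiating the density of $Z$ gives $u'(a)=E[(Z_1-a)Z_1/|Z|]$. Hence the moment ratio in (\ref{MRI}) equals $a+y(z)/a$, and the MRI is equivalent to the following HFRI for $z>0$:
\begin{equation}\label{HFRI}
y(z)>H(z)\ \ \text{if }k\ge2,\qquad y(z)<K(z)\ \ \text{if }k\ge7.
\end{equation}

Define
$$
G(z)=3y^2+(z+k-4)y-(k-1)=zy-(1-y)(k-1+3y).
$$
As a quadratic in $y$, this has one negative root, and its positive root is $H(z)$. By (\ref{ode}),
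\begin{equation}\label{ric}
2zy'=(1-y)(k-1+y)-zy=-G-2y(1-y),\qquad y(0)=1.
\end{equation}

\begin{lem}\label{bounds}
The HFRI (\ref{HFRI}) implies that, for all $r>0$,
\begin{align}
\frac1{\lambda(r)}&<1+\frac{(k-1)\kappa}{2r^2}&&\text{if }k\ge7,\label{b1}\\
\frac1{\lambda(r)^2}&\le1+\frac{c_k\kappa}{r^2}&&\text{if }k\ge2.\label{b2}
\end{align}
\end{lem}

\begin{pf}
For $k\ge7$,
$$
a\frac d{da}\log\left[u(a)\left(1+\frac{k-1}{2a^2}\right)\right]=y-K<0.
$$
The bracket tends to $1$ as $a\to\infty$, so it always exceeds $1$. Taking $a=r/\sqrt\kappa$ gives (\ref{b1}).

Next let $w(z)=z(u^{-2}-1)$, where $u=u(\sqrt z)$. Then $w'=(1-y)u^{-2}-1$, and (\ref{ric}) gives $2zw''=Gu^{-2}>0$. So $w$ is convex. By (\ref{asy}) it has a finite limit at infinity, and hence it is nonincreasing. Thus $w\le w(0+)=c_k$, which is (\ref{b2}).
\end{pf}

\section{Proof of HFRI (\ref{HFRI})}\label{sec3}

\subsection{The upper bound}

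Let $k\ge7$. We have $y(0)=1<2=K(0)$. If the bound fails, there is a first $z>0$ with $y(z)=K(z)$, and there $y'\ge K'$. From the definition of $K$,
$$
2zK=(k-1)(2-K),\qquad 2zK'=-K(2-K).
$$
Combining these identities with (\ref{ric}), we find that at this point
\begin{align*}
2z(K'-y')&=-K(2-K)-(1-K)(k-1+K)+\frac{(k-1)(2-K)}2\\
&=2K^2+\frac{k-7}2K>0.
\end{align*}
This is a contradiction.

\subsection{The lower bound}

Let $k\ge2$. By (\ref{ode}),
$$
\left(a^{k-1}e^{a^2/2}u'\right)'=(k-1)a^{k-3}e^{a^2/2}u>0 .
$$
The function in parentheses vanishes at $0$, so $u'>0$ and $y>0$. It remains to prove that $G>0$. By (\ref{ric}),
\begin{align*}
2zG'+(6y+z+k-4)G&=2zy-2y(1-y)(6y+z+k-4)\\
&=2yG+6y(1-y)^2.
\end{align*}
The function $\Phi=u^4a^{k-4}e^{a^2/2}$ satisfies $a\frac{d}{da}\log\Phi=4y+z+k-4$. Therefore
$$
a\frac{d}{da}(\Phi G)=6y(1-y)^2\Phi\ge0 .
$$
By (\ref{ric}), $y$ is not identically $1$ on any interval. Also $\Phi G\to0$ as $a\downarrow0$, since $\Phi=O(a^k)$. Hence $G>0$. This proves (\ref{HFRI}) and Theorem \ref{thm3}.

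\section{Proof of inequality (\ref{RI}) for the case $k\ge8$}\label{sec4}

\subsection{A Hardy inequality for functions of mean zero}

The next lemma fails for constants, so the condition on the mean is essential. The substitution in its proof is the usual way to diagonalize the linearization about the equator map in the harmonic map heat flow (cf.\ \cite{Biernat}).

\begin{lem}\label{hardy}
Let $k\ge8$, and let $U$ be a radial polynomial on $\R^k$ with $E[U]=0$. Then
$$
(k-1)E[U^2/r^2]\le E[|\nabla U|^2].
$$
\end{lem}

\begin{pf}
Let $\beta$ be the smaller root of $4\beta^2-2(k-2)\beta+k-1$, and put $\nu=k/2-2\beta$. At $\frac12$, $\frac34$ and $1$, this quadratic takes the values $2$, $\frac{17}4-\frac k2$ and $7-k$. Hence
$$
\frac12<\beta<1,\ \ \nu>2\quad\text{if }k\ge8;\qquad \beta<\frac34,\ \ \nu>3\quad\text{if }k\ge9.
$$

Regard $U$ as a polynomial in $s=r^2/2$, which has the gamma distribution with shape $k/2$. Set
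$$
V=s^\beta U,\qquad d\mu=\frac{s^{\nu-1}e^{-s}}{\Gamma(\nu)}\,ds.
$$
Since $\beta^2+\beta(\nu-1)=(k-1)/4$, an integration by parts with vanishing boundary terms gives
\begin{align}
&\frac{\Gamma(k/2)}{2\Gamma(\nu)}E\left[|\nabla U|^2-\frac{k-1}{r^2}U^2\right]\nonumber\\
&\qquad=\int\left[sV'^2-\beta(V^2)'+\left(\beta^2-\frac{k-1}4\right)\frac{V^2}s\right]d\mu\nonumber\\
&\qquad=\int(sV'^2-\beta V^2)\,d\mu.\label{gs}
\end{align}

Let $p_0=1,p_1,\dots$ be the orthonormal Laguerre polynomials of $\mu$, and write $V=\sum_jv_jp_j$. By the Laguerre equation, the functions $p_j'/\sqrt j$, $j\ge1$, are orthonormal in $L^2(s\,d\mu)$, and $\int sV'p_j'\,d\mu=jv_j$. By Bessel's inequality, (\ref{gs}) is at least
\begin{equation}\label{form}
\sum_{j\ge1}(j-\beta)v_j^2-\beta v_0^2.
\end{equation}

The condition $E[U]=0$ says that $\int s^\beta V\,d\mu=0$. Thus $v_0=-\sum_{j\ge1}b_jv_j$, where, by Rodrigues' formula,
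$$
b_j=\frac{\int s^\beta p_j\,d\mu}{\int s^\beta\,d\mu},\qquad b_j^2=\frac{(-\beta)_j^2}{j!\,(\nu)_j}.
$$
Here $(\cdot)_j$ is the rising factorial. By the Cauchy--Schwarz inequality, (\ref{form}) is nonnegative provided that
$$
\Sigma:=\beta\sum_{j\ge1}\frac{b_j^2}{j-\beta}\le1.
$$

For $j\ge2$,
$$
\frac{b_{j+1}^2}{b_j^2}=\frac{(j-\beta)^2}{(j+1)(j+\nu)}\le\frac{(j-\frac12)^2}{(j+1)(j+2)}\le\frac{j-1}{j+1}.
$$
So $b_j^2\le2b_2^2/(j(j-1))$, and $\sum_{j\ge2}b_j^2\le2b_2^2$. It follows that
$$
\Sigma\le\frac{\beta b_1^2}{1-\beta}+\frac{2\beta b_2^2}{2-\beta}=\frac{\beta^3}{\nu(1-\beta)}\left[1+\frac{(1-\beta)^3}{(\nu+1)(2-\beta)}\right].
$$
If $k\ge9$, the right side is at most $\frac9{16}\cdot\frac{41}{40}<1$. If $k=8$, then $\beta=(3-\sqrt2)/2$ and $\nu=1+\sqrt2$, so that $\nu(1-\beta)=\frac12$. In this case
$$
\frac{\beta^3}{\nu(1-\beta)}=\frac{45-29\sqrt2}4<0.997,\qquad \frac{(1-\beta)^3}{(\nu+1)(2-\beta)}<\frac{0.009}{4}<0.003.
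$$
Therefore $\Sigma<0.997\cdot1.003<1$.
\end{pf}

\subsection{From the Hardy inequality to the VBI}

Let $m$ be a radial polynomial. Put $U=T(m-E[m])$ and
$$
I(m)=\langle m,Tm\rangle-(E[m])^2=\langle m,U\rangle .
$$
Then $U$ is a radial polynomial of mean zero. Radial functions have only even Hermite components, and $m_{2j}=(1+\kappa)^jU_{2j}$ for $j\ge1$. Hence
\begin{equation}\label{I}
I(m)=\sum_{j\ge1}(1+\kappa)^jE[U_{2j}^2].
\end{equation}
By Bernoulli's inequality $(1+\kappa)^j\ge1+j\kappa$ and Lemma \ref{hardy},
$$
I(m)\ge E[U^2]+\frac\kappa2E[|\nabla U|^2]\ge E[\Theta U^2],\qquad \Theta:=1+\frac{(k-1)\kappa}{2r^2}.
$$
The Cauchy--Schwarz inequality now gives
$$
I(m)^2=\langle m,U\rangle^2\le E[m^2/\Theta]\,E[\Theta U^2]\le E[m^2/\Theta]\,I(m).
$$
Thus $I(m)\le E[m^2/\Theta]$. Both sides are continuous on $L^2$, and the Hermite partial sums of a radial function are radial polynomials. So the inequality holds for every radial $m\in L^2$.

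The bound (\ref{b1}) says exactly that $1/\Theta<\lambda$. Hence (\ref{RI}) holds with $L=1$, and Theorem \ref{thm1} follows from Proposition \ref{red}.

\section{The case $2\le k\le7$}\label{sec5}

\subsection{Proof of inequality (\ref{RI}) for moderate $\rho$}

Assume that $k\ge3$ and $\rho\le2/3$, or that $k=2$ and $\rho\le0.33$. Take $\delta=1/9$ in the first case and $\delta=0$ in the second. Define
$$
r_0=\sqrt{k-1-2\delta},\qquad \eta=\delta(k-2-\delta),\qquad W(r)=1-\delta+\frac{r_0}r+\frac\eta{r^2}.
$$
Direct differentiation shows that $\phi(r)=(r-r_0)r^{-\delta}$ solves
$$
-\phi''-\left(\frac{k-1}r-r\right)\phi'=W\phi.
$$
For a radial polynomial $U$, write $U-U(r_0)=\phi V$. Then $V$ is $r^\delta$ times a polynomial in $r$. Integration by parts gives
\begin{equation}\label{node}
E[|\nabla U|^2]-E[W(U-U(r_0))^2]=E[\phi^2V'^2]\ge0.
\end{equation}
The boundary term $\phi\phi'V^2r^{k-1}e^{-r^2/2}$ vanishes at infinity. It also vanishes at $0$, where it is $O(\delta r^{k-2}+r^{k-1})$.

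Let $m$ be a radial polynomial and $U=T(m-E[m])$. This time put $\Theta=W/(2\rho^2)$. Since $1+\kappa\ge2$, we have $(1+\kappa)^j\ge j(1+\kappa)$. By (\ref{I}) and (\ref{node}),
$$
I(m)\ge\frac1{2\rho^2}E[|\nabla U|^2]\ge E[\Theta(U-U(r_0))^2].
$$
Also $I(m)=\langle m-E[m],U-U(r_0)\rangle$. As $1/\Theta$ is bounded, the Cauchy--Schwarz inequality and density give
\begin{equation}\label{Ib}
I(m)\le E\left[(m-E[m])^2/\Theta\right]\quad\text{for all radial }m\in L^2.
\end{equation}

We next compare $\Theta$ with $1/\lambda$. Expand $W^2$, drop the term in $r^{-4}$, and apply the arithmetic--geometric mean inequality to the terms in $r^{-1}$ and $r^{-3}$. This yields
$$
W^2\ge(1-\delta)^2+\frac{D_k}{r^2},\qquad D_k:=r_0^2+2(1-\delta)\eta+4r_0\sqrt{(1-\delta)\eta}.
$$
In both cases $1-\delta\ge2\rho^2$. Moreover $D_k>4\rho^2(1-\rho^2)c_k$. Indeed, $4\rho^2(1-\rho^2)$ is at most $80/81$ for $\rho\le2/3$ and is less than $0.39$ for $\rho\le0.33$, while
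\begin{align*}
D_2&=1>0.39\cdot\frac8\pi=0.39\,c_2,\\
D_3&=\frac{2576}{729}>3.5>\frac{10\pi}9=\frac{80}{81}c_3,\\
D_k&\ge k-\frac{11}9+4\cdot\frac53\cdot\frac25>k+1\ge c_k,\qquad k\ge4.
\end{align*}
Since $4\rho^4\kappa=4\rho^2(1-\rho^2)$, the bound (\ref{b2}) shows that $\Theta^2-\lambda^{-2}\ge\varepsilon/r^2$ for some $\varepsilon>0$. Thus $\omega:=\Theta-1/\lambda$ is positive, and $1/\omega\le2r^2\Theta/\varepsilon$ is integrable.

If $m\ne0$ and $E[m]=0$, then (\ref{Ib}) gives $I(m)<E[\lambda m^2]$. In general, we use the pointwise inequality
$$
\frac{(m-E[m])^2}{1/\lambda+\omega}\le\lambda m^2+\frac{(E[m])^2}\omega
$$
to get $I(m)\le E[\lambda m^2]+(E[m])^2E[1/\omega]$. Therefore (\ref{RI}) holds with $L=2+E[1/\omega]$. Theorem \ref{thm2}(ii) follows from Proposition \ref{red}.

\subsection{A counterexample for $k=2$}

The map $x/|x|$ has infinite Dirichlet energy in the plane, whereas there are smooth circle-valued maps of mean zero and finite energy. We make this observation quantitative.

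For $d\ge1$ and $\sigma>0$, consider the inverse stereographic projection $f:\R^d\to S^d$ and the function $t$ given by
$$
f(x)=\frac{(2\sigma x,\ \sigma^2-|x|^2)}{\sigma^2+|x|^2},\qquad t(x)=\frac{\sigma^2}{\sigma^2+|x|^2}.
$$
Then $E[f]=(0,2E[t]-1)$ and $|\nabla f|^2=4d\,t^2/\sigma^2$. As $\sigma$ grows, $E[t]$ increases continuously from $0$ to $1$. Fix $\sigma$ by $E[t]=\frac12$, so that $E[f]=0$. We have
$$
{\rm div}(tx)=(d-2)t+2t^2,\qquad t|x|^2=\sigma^2(1-t).
$$
The Gaussian identity $E[{\rm div}(tx)]=E[t|x|^2]$ thus gives $4E[t^2]=\sigma^2+2-d$. Hence
\begin{equation}\label{energy}
E[|\nabla f|^2]=d\left(1+\frac{2-d}{\sigma^2}\right).
\end{equation}

Now let $d=1$. For any $\sigma>0$ (see \cite[\S\S7.6, 7.7]{DLMF}),
$$
E[t]=\sigma e^{\sigma^2/2}\int_\sigma^\infty e^{-x^2/2}dx=\sigma\left(\sqrt{\frac\pi2}\,e^{\sigma^2/2}-\sum_{j\ge0}\frac{\sigma^{2j+1}}{(2j+1)!!}\right).
$$
At $\sigma=0.6$ this is less than $0.6\,(1.2534\cdot1.1973-0.672)<\frac12$. So our value of $\sigma$ exceeds $0.6$, and (\ref{energy}) gives $E[|\nabla f|^2]<34/9$. Regard $f$ as a map on $\R^n$ that depends only on $x_1$. Since $|f|=1$ and $1-\rho^j\le j(1-\rho)$,
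\begin{equation}\label{low}
0<1-S_\rho(f)\le(1-\rho)E[|\nabla f|^2]<\frac{34}9(1-\rho).
\end{equation}

On the other hand, Euler's integral for (\ref{Fk}) and the inequality $\sqrt{1-v}\le1-v/2$ give
\begin{align*}
F_2(\rho)&=\rho\int_0^1\sqrt{1-\frac{(1-\rho^2)s^2}{1-\rho^2s^2}}\,ds\\
&\le\rho-\frac{1-\rho^2}{2\rho^2}(\artanh\rho-\rho)\\
&\le\rho-(1-\rho)(\artanh\rho-\rho).
\end{align*}
Thus $1-F_2(\rho)\ge(1-\rho)\artanh\rho$. For $\rho\ge0.999$,
$$
\artanh\rho\ge\frac12\log1999>3.8>\frac{34}9,
$$
and $\artanh\rho\to\infty$ as $\rho\uparrow1$. Together with (\ref{low}), this proves Theorem \ref{thm2}(i).

\section{Concluding remarks}\label{sec6}

{\bf Remark 1}\ \ Once the domain is $\R^k$, the proof of the inequality in Proposition \ref{red} does not use the dimension of the target. For this more general statement, the threshold $8$ is exact.

\begin{pro}\label{sharp}
Let $k\ge2$. The inequality $S_\rho(f)\le F_k(\rho)$ holds for all $\rho\in(0,1)$, all $d\ge1$ and all mean-zero $f:\R^k\to B^d$ if and only if $k\ge8$.
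\end{pro}

\begin{pf}
Sufficiency was proved in Sections \ref{sec2} and \ref{sec4}. Let $2\le k\le7$. We first find a bounded Lipschitz radial function $m$ with
\begin{equation}\label{viol}
E[m]=0,\qquad E[|\nabla m|^2]<(k-1)E[m^2/r^2].
\end{equation}

If $k\le6$, the optimal Hardy constant $(k-2)^2/4$ is smaller than $k-1$. So some smooth radial $\phi$, compactly supported in $\R^k\setminus\{0\}$, satisfies
$$
\int|\nabla\phi|^2dx<(k-1)\int\phi^2r^{-2}dx.
$$
For small $\varepsilon$, the function $\phi(x/\varepsilon)$ satisfies the same inequality with the Gaussian weight. A suitable linear combination of two such functions with disjoint supports has mean zero and satisfies (\ref{viol}).

If $k=7$, then $E[r^{-2}]=\frac15$ and $E[r^{-4}]=E[r^{-6}]=\frac1{15}$. The function $1-5r^{-2}$ has mean zero, and the two sides of the inequality in (\ref{viol}) equal $\frac{20}3$ and $\frac{36}5$. By dominated convergence, (\ref{viol}) persists after truncating at a high level and subtracting the mean.

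Since $\lambda<1$, Fatou's lemma and (\ref{asy}) give
$$
\liminf_{\rho\uparrow1}\frac{\langle m,Tm\rangle-E[\lambda m^2]}{1-\rho}\ge(k-1)E[m^2/r^2]-E[|\nabla m|^2]>0.
$$
Fix $\rho$ for which the numerator is positive. The map
$$
f_\varepsilon=\left(\sqrt{1-\varepsilon^2m^2}\,\frac x{|x|},\ \varepsilon m\right)
$$
takes values in $S^k$ and has mean zero. By (\ref{lam}),
$$
S_\rho(f_\varepsilon)=F_k(\rho)+\varepsilon^2\left(\langle m,Tm\rangle-E[\lambda m^2]\right)+O(\varepsilon^4),
$$
which exceeds $F_k(\rho)$ for small $\varepsilon$.
\end{pf}

This escape into an extra coordinate is familiar from the theorem of J\"ager and Kaul \cite{JK}: the equator map from $B^k$ to $S^k$ minimizes the Dirichlet energy exactly when $k\ge7$. In our setting, a condition on the mean replaces the boundary condition, and the threshold moves from $7$ to $8$.

\vskip 0.5cm
\noindent{\bf Remark 2}\ \ The maps $f_\varepsilon$ take values in $S^k$ and not in $S^{k-1}$, so they are not counterexamples to Conjecture \ref{conj}. They show that a proof for $3\le k\le7$ and $\rho$ near $1$ must use the dimension of the target even after the reduction to $n=k$.

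The case $k=3$ has a further difficulty. By (\ref{energy}), the mean-zero stereographic map from $\R^2$ to $S^2$ has energy exactly $2$. The map $x/|x|$ on $\R^3$ has energy $2E[r^{-2}]=2$ as well. Hence both satisfy
$$
S_\rho(f)=1-2(1-\rho)+o(1-\rho),\qquad\rho\uparrow1.
$$
If (\ref{VBI}) holds for $k=3$, it is therefore sharp to first order at two very different maps.

\end{document}
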